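\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\DeclareMathOperator*{\argmax}{argmax}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\lo}{\underline{I}}
\newcommand{\hi}{\overline{I}}

\title{\textbf{Menus and signals for an inattentive receiver:\\ a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the equivalence between persuasion mechanisms and signals for a receiver who pays for attention and has private information (Dall'Ara, 2024). The receiver chooses a report and an effort. Optimizing the report first, with effort held fixed, reduces the proof to one chain of inequalities. The argument needs no envelope theorem, monotone comparative statics, or maximum theorem, and it treats attentive and inattentive types together. It also shows that the equivalence does not depend on complementarity between information and effort. The same chain leads to a short proof that censoring high states is optimal.
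\end{abstract}

\noindent Keywords: Persuasion; Inattention; Screening; Upper Censorship.\\
JEL codes: D82, D83, D91.

\tableofcontents

\section{Introduction}

A publisher can send one newsletter to all readers or let each reader choose among several editions. Readers differ in what they need to know and in how costly they find reading, so a menu looks like a useful way to screen them. In the model of \citet{dallara}, it is not. A privately informed receiver chooses how much attention to pay and then takes a binary action, and whatever behavior a menu of signals induces, one public signal induces too. This is the main theorem of that paper.

The public signal is easy to describe. Each signal corresponds to a convex function, and the public signal corresponds to the upper envelope of the functions on the menu. The work lies in showing that the receiver keeps her effort when the envelope replaces the menu. The existing proof first optimizes effort for each signal, and then studies how the optimal effort and its value respond to information. It uses the monotonicity theorem of \citet{topkis} and the envelope theorem of \citet{milgromsegal}. Types who exert no effort require a separate argument, based on Berge's maximum theorem.

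We optimize in the other order. At any \emph{fixed} effort, the envelope is worth exactly the supremum of what the signals on the menu are worth. Hence an effort that is optimal under the menu is optimal under the envelope. This observation is one chain of inequalities, and the equality case of the same chain gives the equivalence of actions (Theorem~\ref{thm:equiv}). The proof takes one paragraph and uses only the definitions.

The argument has two further uses. First, it extends the theorem. \citet{dallara} derives the equivalence from increasing differences between information and effort, and proves it for a class of payoffs with that property. Proposition~\ref{prop:general} covers that class and drops both increasing differences and differentiability. Second, it shortens the proof of the other theorem of that paper, on the optimality of upper censorship (Theorem~\ref{thm:cens}).

\paragraph{Related literature.}
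The model, both theorems, and the use of the upper envelope are due to \citet{dallara}, in the framework of \citet{kg}. We know of no other proof of the equivalence with costly attention. The costless case is due to \citet*{kmzl}. The upper envelope is the least upper bound in the convex order, whose lattice structure is studied by \citet{kertz}. Exchanging two suprema is of course a standard device. Our contribution is to observe that it replaces the entire analysis of the optimal effort. For the limits of the equivalence with more actions or correlated types, see \citet{candogan} and \citet{guo}.

With costless attention, upper censorship is studied by \citet{kmzl} and \citet*{kmz}. Our proof of Theorem~\ref{thm:cens} keeps the plan of \citet{kmzl} and \citet{dallara}: integrate by parts, then use a single-crossing comparison, for which see also \citet{romanyuk}. Reading choice probabilities as subgradients of a convex indirect utility is a familiar idea from mechanism design \citep{rochet}.

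\paragraph{Outline.}
Section~\ref{sec:model} sets up the model, and Section~\ref{sec:receiver} describes the receiver's problem. Sections~\ref{sec:equiv} and~\ref{sec:cens} present the two theorems. Section~\ref{sec:disc} examines the role of complementarity. The proofs are in Appendix~\ref{app}; that of the main theorem, in Appendix~\ref{app:equiv}, is independent of the others.

\section{Model}\label{sec:model}

\subsection{Players, actions, and payoffs}

Sender (he) faces Receiver (she), whose type is $t=(c,\lambda)\in[0,1]^2$. She takes an action $a\in\{0,1\}$ and exerts an effort $e\in[0,1]$. In state $\theta\in[0,1]$, Sender earns $a$ and Receiver earns
\[
a(\theta-c)-\lambda k(e),
\]
in which $k\colon[0,1]\to\mathbb R$ is continuous. Thus $c$ is an outside option and $\lambda$ scales the cost of attention.

\subsection{Information and timing}

The state has distribution function $F_0$, with a positive density and mean $x_0$. The type is private to Receiver and independent of the state. It has distribution $P$ and support $T$.

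Sender commits to a \emph{persuasion mechanism}, which specifies a signal for each report $r\in T$. Receiver picks a report $r$ and an effort $e$. She sees the realization of signal $r$ with probability $e$, sees nothing otherwise, and then acts.

\subsection{Information policies}

For $x\ge0$, let
\[
\lo(x)=(x-x_0)_+,\qquad \hi(x)=\int_0^xF_0(y)\diff y .
\]
An \emph{information policy} is a convex function $I\colon\mathbb R_+\to\mathbb R_+$ with $\lo\le I\le\hi$. We write $\mathcal I$ for the set of policies, and $\Delta I=I-\lo$. The two bounds agree at $0$ and on $[1,\infty)$.

Policies are exactly the integrals of the posterior-mean distribution functions that signals induce \citep{gk,kolotilin}. The right derivative $I'$ is the distribution function of the posterior mean, $\lo$ is no information, and $\hi$ is full information. Like \citet{dallara}, we state the game and the theorems directly in terms of policies, so this representation serves only to interpret them. A mechanism is a family $I_\bullet=(I_r)_{r\in T}$ of policies. It is \emph{constant} if $I_r$ does not depend on $r$.

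\paragraph{Notation.}
For a convex $h\colon\mathbb R_+\to\mathbb R$, the set $\partial h(c)$ consists of the slopes $m$ such that $h(x)\ge h(c)+m(x-c)$ for all $x\ge0$. Directly from this definition,
\begin{equation}\label{eq:touch}
h\le H\ \text{ and }\ h(c)=H(c)\quad\Longrightarrow\quad\partial h(c)\subseteq\partial H(c).
\end{equation}

\section{Receiver's equilibrium action and effort}\label{sec:receiver}

An \emph{action rule} selects action 1 if the posterior mean exceeds $c$, selects action 0 if it falls short of $c$, and breaks ties in any way. The following standard fact explains the definitions below.

\begin{lemma}[Level and slope]\label{lem:receiver}
Suppose that type $(c,\lambda)$ observes a signal with policy $I$ and follows an action rule. Then the expectation of $a(\theta-c)$ is $x_0-c+I(c)$, and the probability of action 0 belongs to $\partial I(c)$.
\end{lemma}

Observing the signal is therefore worth $\Delta I(c)$. Up to a term that she cannot affect, Receiver's payoff from report $r$ and effort $e$ is $V_\lambda(e,\Delta I_r(c))$, in which
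\[
V_\lambda(e,b)=eb-\lambda k(e).
\]
For $t=(c,\lambda)$, let $E_t(I)=\argmax_{e\in[0,1]}V_\lambda(e,\Delta I(c))$ be the set of optimal efforts under policy $I$.

A \emph{best reply} to $I_\bullet$ is a measurable map that gives each type in $T$ a pair $(r,e)$ maximizing $V_\lambda(e,\Delta I_r(c))$. An \emph{equilibrium} consists of an action rule, a best reply to each mechanism available to Sender, and a mechanism that maximizes the probability of action 1 given this behavior.

\begin{remark}
An infinite menu need not have a best element, so we take the available mechanisms to be those that admit a best reply. The definition in \citet{dallara} presupposes that a best reply exists. This convention matters only for Theorem~\ref{thm:cens}, whose proof also works for any smaller class that contains the constant mechanisms.
\end{remark}

\section{Equivalence between persuasion mechanisms and signals}\label{sec:equiv}

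The next two definitions are those of \citet{dallara}.

\begin{definition}\label{def:ic}
A mechanism $I_\bullet$ is \emph{incentive compatible} (IC) if, for all $t=(c,\lambda)\in T$ and $r\in T$,
\[
\max_{e\in[0,1]}V_\lambda(e,\Delta I_r(c))\le\max_{e\in[0,1]}V_\lambda(e,\Delta I_t(c)).
\]
\end{definition}

\begin{definition}\label{def:equiv}
An IC mechanism $I_\bullet$ is \emph{equivalent} to a policy $J$ if two conditions hold for all $t=(c,\lambda)\in T$:
\begin{enumerate}
\item $E_t(I_t)\subseteq E_t(J)$;
\item $\partial I_t(c)\subseteq\partial J(c)$ whenever $E_t(I_t)$ contains a positive effort.
\end{enumerate}
\end{definition}

Under the first condition, each type can keep her effort when $J$ replaces the mechanism. Under the second, each type who pays attention can keep her distribution of actions. The \emph{upper envelope} of $I_\bullet$ is the function $x\mapsto\sup_{r\in T}I_r(x)$.

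\begin{theorem}[\citealp{dallara}, Theorem 1]\label{thm:equiv}
The upper envelope $J$ of an IC mechanism $I_\bullet$ is an information policy, and $I_\bullet$ is equivalent to $J$.
\end{theorem}

For intuition, suppose that Receiver contemplates a new effort once $J$ replaces the menu. She could already have approximated the resulting payoff under the menu, by exerting that effort and choosing a report whose policy is nearly highest at $c$. So the new effort cannot beat her original plan. Her original effort, on the other hand, does at least as well under $J$ as before, and so it remains optimal. Her payoff is then unchanged. If she pays any attention, this forces $I_t$ to touch $J$ at $c$, and the slopes of $I_t$ at $c$ are slopes of $J$.

\paragraph{On the connection with the earlier proofs.}
With costless attention, incentive compatibility says directly that $I_t(c)=J(c)$, which is why the receiver's utility in \citet{kmzl} is the utility from a single signal. With costly attention this equality can fail, because a type who ignores every signal is indifferent among reports. \citet{dallara} therefore separates two cases. He proves the equality for attentive types, by integrating along a monotone selection of optimal efforts. For the remaining types, he shows that zero effort stays optimal, using upper hemicontinuity. Our proof obtains the optimality of effort first, for all types, and reads off the equality afterwards. Neither case needs its own argument.

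\section{Optimality properties of upper censorships}\label{sec:cens}

Let $\ell_s(x)=\hi(s)+F_0(s)(x-s)$ be the tangent to $\hi$ at $s$.

\begin{definition}
The \emph{upper censorship} with cutoff $s\in[0,1]$ is the function $I^s$ that equals $\hi$ on $[0,s]$ and $\max\{\ell_s,\lo\}$ on $[s,\infty)$.
\end{definition}

Continuing $\hi$ by its tangent gives a convex function below $\hi$, so $I^s\in\mathcal I$. The corresponding signal discloses the states below $s$ and pools the others. Let $G$ be the marginal distribution of $\lambda$.

\begin{assumption}\label{ass}
Given each $\lambda$, the outside option has an absolutely continuous density $g(\cdot|\lambda)$, whose derivative satisfies $\iint|g'(c|\lambda)|\diff c\diff G(\lambda)<\infty$. For some $p\in(0,1)$, every $g(\cdot|\lambda)$ is nondecreasing on $[0,p]$ and nonincreasing on $[p,1]$.
\end{assumption}

\begin{theorem}[\citealp{dallara}, Theorem 2]\label{thm:cens}
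Under Assumption~\ref{ass}, some equilibrium has Sender choose a constant mechanism whose policy is an upper censorship. All equilibria give Sender the same expected utility.
\end{theorem}

The proof works with the function
\begin{equation}\label{eq:u}
u_J(x,\lambda)=\max_{e\in[0,1]}\bigl\{eJ(x)+(1-e)\lo(x)-\lambda k(e)\bigr\}.
\end{equation}
Up to the term $x_0-x$, this is the utility of type $(x,\lambda)$ under $J$. It is convex in $x$, and its slope is the probability of action 0, however Receiver breaks ties. Integration by parts then expresses Sender's payoff as a weighted integral of $u_J$. The weight is nonnegative below $p$ and nonpositive above $p$, and an upper censorship raises $J$ below $p$ and lowers it above $p$.

Working with $u_J$ removes three ingredients of the earlier proof: the revelation principle, the chain rule for subdifferentials, and the compactness of the set of posterior-mean distributions.

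\section{Discussion and interpretation}\label{sec:disc}

The proof of Theorem~\ref{thm:equiv} never compares the returns to information at two effort levels. It therefore applies to much more general payoffs.

\begin{proposition}\label{prop:general}
For each type $t$, replace $V_\lambda$ by a function $v_t\colon[0,1]^2\to\mathbb R$, and read the maxima in Definition~\ref{def:ic} as suprema. Suppose that $v_t(e,\cdot)$ is nondecreasing and left-continuous for all $e$, and strictly increasing for all $e>0$. Then every IC mechanism is equivalent to its upper envelope.
\end{proposition}

The general version of the theorem in \citet[Appendix B.2]{dallara} takes $v_t(e,b)=f(e,b)-K(e,\lambda)$. It assumes continuity in $e$, strictly increasing differences, and a bounded derivative $\partial f/\partial b\ge0$ that is positive for $e>0$. The assumption on the derivative already implies the hypothesis of Proposition~\ref{prop:general}.

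Two examples show that complementarity, taken by itself, is neither necessary nor sufficient for the equivalence.

\begin{example}
Let $v_t(e,b)=1-\exp(-\beta eb)-\lambda k(e)$ with $\beta>0$, so that the benefit of learning saturates. The cross derivative has the sign of $1-\beta eb$. Information and effort are thus substitutes where $eb>1/\beta$, yet Proposition~\ref{prop:general} applies.
\end{example}

\begin{example}
Let $v_t(e,b)=(e-2)b$, which has strictly increasing differences but decreases in $b$. Take a uniform prior, two types with outside options $2/5$ and $3/5$, and the policies $A=\max\{\ell_{1/3},\lo\}$ and $B=\max\{\ell_{2/3},\lo\}$. Then
\[
\Delta A(2/5)=\Delta B(3/5)=7/90,\qquad \Delta B(2/5)=\Delta A(3/5)=4/90 .
\]
Both types choose effort 1 under either policy, and it is IC to give $B$ to the low type and $A$ to the high type. An equivalent policy would need $2/3\in\partial J(2/5)$ and $1/3\in\partial J(3/5)$, which convexity rules out.
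\end{example}

\section{Conclusion}

A menu is equivalent to its upper envelope because, at each fixed effort, Receiver values the envelope as she values access to the whole menu. Complementarity between information and effort determines which types pay attention, but the equivalence can be proved without knowing who they are.

\appendix
\section{Proofs}\label{app}

\subsection{Proof for Section~\ref{sec:receiver}}

\begin{proof}[Proof of Lemma~\ref{lem:receiver}]
The bounds on $I$ give $I(0)=I(0^+)=0$, $I\ge0$, and $I(x)=x-x_0$ for $x\ge1$. By convexity, $I'$ is a distribution function on $[0,1]$ and $I(c)=\int_0^cI'(y)\diff y$. Fubini's theorem gives $\int(c-x)_+\diff I'(x)=I(c)$, and the case $c=1$ shows that $I'$ has mean $x_0$. At posterior mean $x$, Receiver expects $(x-c)_+=x-c+(c-x)_+$, which integrates to $x_0-c+I(c)$. The probability of action 0 lies between $I'(c^-)$ and $I'(c)$, with $I'(0^-)=0$, so it belongs to $\partial I(c)$.
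\end{proof}

\subsection{Proof for Section~\ref{sec:equiv}}\label{app:equiv}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
A supremum of convex functions between $\lo$ and $\hi$ is again such a function, so $J\in\mathcal I$. Fix $t=(c,\lambda)\in T$ and $e\in E_t(I_t)$. For every $e'\in[0,1]$,
\begin{equation}\label{eq:chain}
V_\lambda(e',\Delta J(c))
=\sup_{r\in T}V_\lambda(e',\Delta I_r(c))
\le V_\lambda(e,\Delta I_t(c))
\le V_\lambda(e,\Delta J(c)).
\end{equation}
The equality holds because $e'\ge0$, the first inequality is incentive compatibility, and the second holds because $e\ge0$ and $I_t\le J$. Comparing the outer terms gives $e\in E_t(J)$, which is condition~1. At $e'=e$ the outer terms coincide, so the last inequality is an equality, that is, $eI_t(c)=eJ(c)$. If $e>0$, then $I_t(c)=J(c)$, and \eqref{eq:touch} gives $\partial I_t(c)\subseteq\partial J(c)$, which is condition~2.
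\end{proof}

\subsection{Proofs for Section~\ref{sec:cens}}

Let Assumption~\ref{ass} hold. By \eqref{eq:u}, for all policies $J$ and $L$,
\begin{equation}\label{eq:mono}
L(c)\ge J(c)\quad\Longrightarrow\quad 0\le u_L(c,\lambda)-u_J(c,\lambda)\le L(c)-J(c).
\end{equation}
In particular, $D_J=u_J-u_{\lo}$ takes values in $[0,1]$ and vanishes at $c=0$ and $c=1$. Define
\[
W(J)=P(c<x_0)+\int_{[0,1]}\int_0^1D_J(c,\lambda)\,g'(c|\lambda)\diff c\diff G(\lambda).
\]

\begin{lemma}[Sender's payoff]\label{lem:payoff}
A mechanism with upper envelope $J$ gives Sender the expected utility $W(J)$, under every best reply and every action rule.
\end{lemma}

\begin{proof}
Suppose that type $t=(c,\lambda)$ chooses $(r,e)$, and let $q(t)$ be her probability of action 0. Put $h=eI_r+(1-e)\lo-\lambda k(e)$. Lemma~\ref{lem:receiver}, applied to $I_r$ and to $\lo$, gives $q(t)\in\partial h(c)$. We have $h\le u_J(\cdot,\lambda)$ because $I_r\le J$. Because $(r,e)$ is optimal, \eqref{eq:chain} holds with $I_r$ in place of $I_t$, and so $h(c)=u_J(c,\lambda)$. By \eqref{eq:touch}, $q(t)$ is a subgradient of $u_J(\cdot,\lambda)$ at $c$.

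The function $u_J(\cdot,\lambda)$ is a maximum of convex 1-Lipschitz functions. Hence it is absolutely continuous, and it is differentiable outside a countable set. Since $c$ has a conditional density, $q(t)=u_J'(c,\lambda)$ for $P$-almost every $t$, with primes denoting derivatives in $c$. Moreover, $u_{\lo}=\lo-\lambda\min k$ has slope $0$ below $x_0$ and slope $1$ above it. Therefore
\[
\int_T(1-q)\diff P=P(c<x_0)-\int_{[0,1]}\int_0^1D_J'(c,\lambda)\,g(c|\lambda)\diff c\diff G(\lambda).
\]
Integration by parts in $c$ gives $W(J)$, because $D_J$ vanishes at both endpoints.
\end{proof}

\begin{lemma}[Single crossing]\label{lem:cross}
For each $J\in\mathcal I$, there is $s\in[0,p]$ such that $I^s\ge J$ on $[0,p]$ and $I^s\le J$ on $[p,1]$.
\end{lemma}

\begin{proof}
The map $s\mapsto\ell_s(p)$ is continuous, and $\ell_0(p)=0\le J(p)\le\hi(p)=\ell_p(p)$. Choose $s\in[0,p]$ with $\ell_s(p)=J(p)$. We claim that $J\le\ell_s$ on $[s,p]$ and $J\ge\ell_s$ on $[p,1]$. If $s<p$, this holds because the convex function $J-\ell_s$ is nonpositive at $s$ and zero at $p$. If $s=p$, then \eqref{eq:touch} gives $\emptyset\ne\partial J(p)\subseteq\partial\hi(p)=\{F_0(p)\}$, so $\ell_p$ supports $J$ at $p$. The lemma follows from the claim and $\lo\le J\le\hi$.
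\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cens}]
Given $J\in\mathcal I$, take $s$ from Lemma~\ref{lem:cross}. By \eqref{eq:mono} and the signs of $g'$, we have $(u_{I^s}-u_J)g'\ge0$ almost everywhere, so $W(I^s)\ge W(J)$. Next, $I^s(c)=\max\{\ell_{\min\{s,c\}}(c),\lo(c)\}$ is continuous in $s$. By \eqref{eq:mono} and dominated convergence, so is $W(I^s)$. Let $s^*$ maximize it on $[0,p]$. Then $I^{s^*}$ maximizes $W$ on $\mathcal I$.

Every constant mechanism admits a best reply: report truthfully and exert the largest optimal effort. This effort is measurable, because it is at least $z$ exactly on the closed set of types for whom the maximal payoffs over $e\in[z,1]$ and over $e\in[0,1]$ agree.

Now fix any action rule and any best replies to the available mechanisms. By Lemma~\ref{lem:payoff}, the constant mechanism with policy $I^{s^*}$ yields $W(I^{s^*})$, and no available mechanism yields more. So this mechanism is part of an equilibrium, and Sender obtains $W(I^{s^*})$ in every equilibrium.
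\end{proof}

\subsection{Proof for Section~\ref{sec:disc}}

\begin{proof}[Proof of Proposition~\ref{prop:general}]
Fix $t=(c,\lambda)$ and an effort $e$ that is optimal under $I_t$, and write \eqref{eq:chain} with $v_t$ in place of $V_\lambda$. The equality holds because a nondecreasing left-continuous function preserves suprema. The first inequality is incentive compatibility, and the second follows from monotonicity. Hence $e$ is optimal under $J$, and the choice $e'=e$ gives $v_t(e,\Delta I_t(c))=v_t(e,\Delta J(c))$. If $e>0$, strict monotonicity yields $I_t(c)=J(c)$, and \eqref{eq:touch} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Candogan and Strack(2023)]{candogan}
Candogan, O., and P. Strack (2023), ``Optimal disclosure of information to privately informed agents.'' \emph{Theoretical Economics}, 18, 1225--1269.

\bibitem[Dall'Ara(2024)]{dallara}
Dall'Ara, P. (2024), ``Persuading an inattentive and privately informed receiver.'' arXiv:2408.01250. Numbering refers to the revised version.

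\bibitem[Gentzkow and Kamenica(2016)]{gk}
Gentzkow, M., and E. Kamenica (2016), ``A Rothschild--Stiglitz approach to Bayesian persuasion.'' \emph{American Economic Review}, 106(5), 597--601.

\bibitem[Guo and Shmaya(2019)]{guo}
Guo, Y., and E. Shmaya (2019), ``The interval structure of optimal disclosure.'' \emph{Econometrica}, 87, 653--675.

\bibitem[Kamenica and Gentzkow(2011)]{kg}
Kamenica, E., and M. Gentzkow (2011), ``Bayesian persuasion.'' \emph{American Economic Review}, 101, 2590--2615.

\bibitem[Kertz and R\"osler(2000)]{kertz}
Kertz, R. P., and U. R\"osler (2000), ``Complete lattices of probability measures with applications to martingale theory.'' In \emph{Game Theory, Optimal Stopping, Probability and Statistics}, IMS Lecture Notes--Monograph Series, 35, 153--177.

\bibitem[Kolotilin(2018)]{kolotilin}
Kolotilin, A. (2018), ``Optimal information disclosure: A linear programming approach.'' \emph{Theoretical Economics}, 13, 607--635.

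\bibitem[Kolotilin et~al.(2022)Kolotilin, Mylovanov, and Zapechelnyuk]{kmz}
Kolotilin, A., T. Mylovanov, and A. Zapechelnyuk (2022), ``Censorship as optimal persuasion.'' \emph{Theoretical Economics}, 17, 561--585.

\bibitem[Kolotilin et~al.(2017)Kolotilin, Mylovanov, Zapechelnyuk, and Li]{kmzl}
Kolotilin, A., T. Mylovanov, A. Zapechelnyuk, and M. Li (2017), ``Persuasion of a privately informed receiver.'' \emph{Econometrica}, 85, 1949--1964.

\bibitem[Milgrom and Segal(2002)]{milgromsegal}
Milgrom, P., and I. Segal (2002), ``Envelope theorems for arbitrary choice sets.'' \emph{Econometrica}, 70, 583--601.

\bibitem[Rochet(1987)]{rochet}
Rochet, J.-C. (1987), ``A necessary and sufficient condition for rationalizability in a quasi-linear context.'' \emph{Journal of Mathematical Economics}, 16, 191--200.

\bibitem[Romanyuk and Smolin(2019)]{romanyuk}
Romanyuk, G., and A. Smolin (2019), ``Cream skimming and information design in matching markets.'' \emph{American Economic Journal: Microeconomics}, 11(2), 250--276.

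\bibitem[Topkis(1978)]{topkis}
Topkis, D. M. (1978), ``Minimizing a submodular function on a lattice.'' \emph{Operations Research}, 26, 305--321.

\end{thebibliography}

\end{document}
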